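\documentclass{article}
\usepackage{amssymb, amsthm, amsmath}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\rk}{rk}

\newcommand{\TP}{\pi\text{-}\mathrm{PT}}
\newcommand{\Hilbp}{\pi\text{-}\mathrm{Hilb}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}_{\pi}}
\newcommand{\Qp}{\mathcal{Q}_{\pi}}
\newcommand{\Ve}{V_{exc}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
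\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newenvironment{pf}{\noindent {\bf Proof:}}{\hfill $\blacksquare$\par\medskip}

\title{The Bryan--Steinberg formula by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Bryan and Steinberg which expresses the $\pi$-stable pair series of a crepant resolution $\pi:Y\to X$ as a ratio of Donaldson-Thomas series. We join the Hilbert scheme to the space of $\pi$-stable pairs by a finite sequence of spaces of objects without automorphisms. Counting one set in two ways gives a first order recursion for their weighted Euler characteristics, and the recursion is solved by a binomial coefficient. The proof uses no Hall algebra, no Harder-Narasimhan filtrations and no form of Joyce's no-poles theorem. Its one deep input is the pair of Behrend function identities of Joyce and Song. When $\pi$ is the identity, it proves the PT/DT correspondence.
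\end{abstract}

\tableofcontents

\section{Introduction}

A Calabi-Yau threefold carries several sheaf-theoretic counts of curves, and their generating series tend to differ by simple factors. The basic example is the PT/DT correspondence \cite{pt,bri}: dividing the Donaldson-Thomas (DT) series by the contribution of points gives the series of stable pairs. Bryan and Steinberg \cite{bs} found a version relative to a crepant resolution, in which one divides by the contribution of all subschemes lying in fibres. Their formula is one of the steps in the proof by Beentjes, Calabrese and Rennemo \cite{bcr} of the crepant resolution conjecture of \cite{bcy}.

Such formulas are usually obtained by integrating an identity in a motivic Hall algebra. In this article we obtain the Bryan--Steinberg formula from a direct computation with Euler characteristics.

\subsection*{Donaldson-Thomas theory}

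Throughout, $Y$ is a smooth complex projective threefold with $K_Y\cong\OO_Y$ and, as in \cite{bs}, $H^1(Y,\OO_Y)=0$. Let $\CCC$ be the category of coherent sheaves on $Y$ of dimension at most one. The \emph{class} of $G\in\CCC$ is its Chern character $\alpha=(0,0,\beta,n)$, and we write $\chi(\alpha)=n=\chi(G)$.

Let $\MM$ be the stack of objects of $\CCC$, and let $\MM(\OO)$ be the stack of \emph{pairs} $(G,s)$, where $G\in\CCC$ and $s:\OO_Y\to G$. Both are algebraic and locally of finite type. The pairs of class $\alpha$ with $s$ surjective form an open substack, which is the Hilbert scheme $\Hilb^\alpha$ \cite[\S 2]{bri}.

Every algebraic stack $\mathcal S$ locally of finite type has a locally constructible Behrend function $\nu_{\mathcal S}$. It equals $1$ for a point, and
\begin{equation}\label{smooth}
\nu_{\mathcal S}=(-1)^k f^*\nu_{\mathcal S'}
\end{equation}
whenever $f:\mathcal S\to\mathcal S'$ is smooth of relative dimension $k$; see \cite{beh} and \cite[proposition 4.4]{js}. We abbreviate $\nu_\MM$ to $\nu$.

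A constructible set $S$ of points of a finite type stack, all with trivial automorphism group, is a finite disjoint union of varieties. For a constructible function $f:S\to\ZZ$ we put
\[
\int_S f=\sum_{k\in\ZZ}k\cdot e(f^{-1}(k)),
\]
where $e$ is the topological Euler characteristic. By Behrend's theorem \cite{beh}, the DT invariants and their series are
\[
\DT^\alpha(Y)=\int_{\Hilb^\alpha}\nu_{\MM(\OO)},\qquad
\DT(Y)=\sum_\alpha\DT^\alpha(Y)q^\alpha .
\]

\subsection*{Crepant resolutions}

Let $\pi:Y\to X$ be a birational morphism to a projective variety such that
\begin{equation}\label{hyp}
R^\bullet\pi_*\OO_Y\cong\OO_X\quad\text{and all fibres of $\pi$ have dimension at most one.}
\end{equation}
The case treated in \cite{bs} is the following. Let $\XX$ be a projective Calabi-Yau orbifold of dimension three satisfying the hard Lefschetz condition, let $X$ be its coarse space, and let $Y=\Hilb^{[\OO_p]}(\XX)$ be the crepant resolution of \cite{bkr,ct}. Here the first half of (\ref{hyp}) holds because quotient singularities are rational \cite{vie}, and the second half follows from the hard Lefschetz condition \cite{bosa,bg}.

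Call a coherent sheaf on $Y$ \emph{exceptional} if it is supported on finitely many fibres of $\pi$. For a sheaf in $\CCC$ this depends only on the class: it says that the pull-back of an ample divisor has degree zero on $\beta$. The part of $\DT(Y)$ which counts subschemes with exceptional structure sheaf is denoted $\DT_{exc}(Y)$.

\subsection*{$\pi$-stable pairs}

Following \cite{bs}, put
\begin{align*}
\Pp&=\{P\in\CCC : R^\bullet\pi_*P\text{ is a zero-dimensional sheaf}\},\\
\Qp&=\{G\in\CCC : \Hom(P,G)=0\text{ for every }P\in\Pp\}.
\end{align*}
A pair $(G,s)$ is \emph{$\pi$-stable} when $\coker s\in\Pp$ and $G\in\Qp$. Let $\Hilbp^\alpha$ be the set of $\pi$-stable pairs of class $\alpha$. We will see that it is constructible and that its points have no non-trivial automorphisms. The invariants of Bryan and Steinberg are
\[
\TP^\alpha(Y)=\int_{\Hilbp^\alpha}\nu_{\MM(\OO)},\qquad
\TP(Y)=\sum_\alpha\TP^\alpha(Y)q^\alpha .
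\]

\subsection*{Main result}

\begin{theorem}[Bryan--Steinberg]\label{main}
Let $\pi:Y\to X$ satisfy (\ref{hyp}); for instance, let $\pi$ be the above resolution of the coarse space of a hard Lefschetz orbifold. Then
\[
\TP(Y)=\frac{\DT(Y)}{\DT_{exc}(Y)}.
\]
\end{theorem}

The proof in \cite{bs} follows Bridgeland \cite{bri}, as does Calabrese's work on flops \cite{cal}. It constructs a permissible weak stability condition and derives an identity in a completed Hall algebra by a limiting argument. It then uses Joyce's no-poles theorem and the Poisson integration map. Toda \cite{tod} and Beentjes--Calabrese--Rennemo \cite{bcr} streamlined arguments of this kind by using torsion pairs in the derived category. They retain the Hall algebra and the no-poles theorem, and they need Behrend function identities for complexes. When $\pi$ is the identity, Stoppa and Thomas \cite{st} avoid Joyce's virtual indecomposables, but they still use the Hall algebra and they treat only unweighted Euler characteristics.

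Our proof attaches to a pair $(G,s)$ an $\ell$-dimensional space of maps $N\to G$, where $N$ is a fixed vector bundle. For $\ell=0$ we get the Hilbert scheme, and for the largest possible $\ell$ we get the $\pi$-stable pairs. In passing from $\ell$ to $\ell+1$, one projective space of extensions is traded for another. The effect of such a trade on Behrend functions is given by the identities of Joyce and Song for sheaves (theorem~\ref{JS}). These identities also underlie the integration map in the weighted proofs above, and they are all that we keep of that machinery. No result of \cite{bs} is assumed.

\begin{remark}
Breaking a wall into simple walls by means of auxiliary sections is an idea of Mochizuki \cite{moc}, and definition~\ref{triple} is modelled on the form given to it by Nakajima and Yoshioka \cite{ny}. The closest work to ours is that of Kuhn, Liu and Thimm \cite{klt1,klt2}, who apply this idea to equivariant DT, PT and Bryan--Steinberg vertices. These authors all use full flags and localization on master spaces. What is new here, as far as we know, is the double count which replaces that apparatus (proposition~\ref{recursion}), and the solution of the resulting recursion. The comparison of two projective spaces of extensions at a simple wall appears in \cite[\S 3.3]{pt}. The bundle $N$ is a variant of the generators of Van den Bergh \cite{vdb}.
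\end{remark}

In section 2, we construct $N$, prove a boundedness statement, and compare the Behrend functions of $\MM(\OO)$ and $\MM$.

In section 3, we define the intermediate spaces and identify the first and the last of them.

In section 4, we prove the recursion.

In section 5, we solve it and deduce theorem~\ref{main}.

\section{Admissible pairs}

In this section we study a class of pairs which contains both the Hilbert scheme and the $\pi$-stable pairs. Fix a very ample line bundle $\OO_X(1)$ and write $G(m)=G\otimes\pi^*\OO_X(m)$.

\subsection*{Categorical constructions}

Exceptional sheaves are closed under subsheaves, quotients and extensions, and they satisfy $G(m)\cong G$. If $G\in\CCC$ is not exceptional, then $\pi_*G$ has dimension one. Together with the Leray spectral sequence, this gives
\[
\Pp=\{P\text{ exceptional}: R^1\pi_*P=0\}=\{P\text{ exceptional}: H^1(P)=0\}.
\]
Since $R^2\pi_*=0$, the vanishing of $R^1\pi_*$ passes to quotients and extensions. In particular, $\Pp$ is closed under both.

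\begin{definition}
A pair $(G,s)$ is \emph{admissible} if $\coker s\in\Pp$.
\end{definition}

The image and cokernel of $s$ then form an exact sequence
\begin{equation}\label{ses}
0\to\OO_C\to G\to P\to0,\qquad P\in\Pp .
\end{equation}
From $R^1\pi_*\OO_Y=0$ we get $R^1\pi_*\OO_C=0$, and so $R^1\pi_*G=0$. The projection formula and Serre vanishing on $X$ now give
\begin{equation}\label{serre}
H^1(Y,G(m))=H^1(X,(\pi_*G)(m))=0\qquad\text{for }m\gg0 .
\end{equation}

Choose a very ample line bundle $L$ on $Y$ such that $\pi_*L$ is globally generated; any very ample bundle has this property after a large twist. Define a vector bundle $N_0$ by
\begin{equation}\label{N0}
0\to N_0\to H^0(L)\otimes\OO_Y\to L\to0 .
\end{equation}
For an integer $m$, to be chosen later, and for $G\in\CCC$, put
\[
N=N_0(-m),\qquad V(G)=\Hom(N,G),\qquad d(G)=\chi(N^\vee\otimes G).
\]
The number $d(G)$ is an additive function of the class of $G$. It equals $\dim V(G)$ when $\Ext^1(N,G)=0$.

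\begin{lemma}\label{bundle}
The following hold for every $m$.
\begin{enumerate}
\item[(a)] Every exceptional quotient of $N^{\oplus k}$ lies in $\Pp$.
\item[(b)] If $G\in\CCC$ and $H^1(G(m))=0$, then $\Ext^1(N,G)=0$. This applies to all $G\in\Pp$.
\item[(c)] If $P\in\Pp$ is non-zero, then $d(P)>0$ and $V(P)\otimes N\to P$ is surjective.
\end{enumerate}
\end{lemma}

\begin{pf}
(a) Pushing forward (\ref{N0}) identifies $R^1\pi_*N_0$ with the cokernel of $H^0(L)\otimes\OO_X\to\pi_*L$, which is zero. Hence $R^1\pi_*$ vanishes on $N^{\oplus k}$ and on its quotients.

(b) Dualizing (\ref{N0}) shows that $N^\vee\otimes G$ is a quotient of a sum of copies of $G(m)$, and $H^1$ is right exact on $\CCC$.

(c) Let $\beta$ be the curve class of $P$. Since $c_1(N_0^\vee)=c_1(L)$, Riemann-Roch gives
\begin{equation}\label{dP}
d(P)=\rk(N_0)\,\chi(P)+L\cdot\beta .
\end{equation}
Here $\chi(P)=h^0(P)$, so both terms are non-negative, and they cannot both vanish. Now let $P'$ be the image of $V(P)\otimes N\to P$. Then $V(P')=V(P)$, and $P'\in\Pp$ by (a). By (b) we get $d(P/P')=0$. As $P/P'\in\Pp$, this forces $P/P'=0$.
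\end{pf}

\subsection*{Boundedness}

Let $\Gamma$ be the monoid of classes of objects of $\Pp$. We write $\delta\leq\alpha$ to mean $\alpha-\delta\in\Gamma$. The device of adding isolated points in the next proof is taken from \cite{bs}.

\begin{lemma}\label{bound}
Fix a class $\alpha$. The sheaves $G$ which underlie admissible pairs of class $\leq\alpha$ form a bounded family. For $m\gg0$, all of them satisfy $\Ext^1(N,G)=0$.
\end{lemma}

\begin{pf}
In the notation of (\ref{ses}), $\alpha=(0,0,\beta,n)$ is the class of $\OO_C\oplus P\oplus P'$ for some $P'\in\Pp$. The $L$-degrees of $\OO_C$ and $P$ therefore lie between $0$ and $L\cdot\beta$, and
\[
k:=n-\chi(\OO_C)\geq\chi(P)\geq0 .
\]
Adding $k$ isolated points to $C$ produces a $3k$-dimensional family of subschemes with Euler characteristic $n$ and degree at most $L\cdot\beta$. Such subschemes are parametrized by a scheme of finite type, so $k$ is bounded. Hence $\OO_C$ and $P$ have finitely many possible Hilbert polynomials. They are quotients of $\OO_Y$ and of $N_0^{\oplus d(P)}$ respectively, and $d(P)$ is bounded by (\ref{dP}). Thus they lie in finitely many Quot schemes, and their extensions $G$ form a bounded family.

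On the finitely many Hilbert schemes containing the subschemes $C$, the conditions $H^1(\OO_C(m))=0$ define open sets, which cover by (\ref{serre}). These sets increase with $m$, because $\OO_C(m+1)$ is a quotient of a sum of copies of $\OO_C(m)$. So every large $m$ works for all $C$ at once. Then $H^1(G(m))=0$ by (\ref{ses}), and lemma~\ref{bundle}(b) applies.
\end{pf}

\subsection*{The Behrend function identity}

The next lemma allows us to use the single weight $\nu(G)$ everywhere. It applies to points of the Hilbert scheme and to $\pi$-stable pairs. The argument is a condensed form of Bridgeland's \cite[theorem 3.1]{bri}, whose idea he credits to Pandharipande and Thomas. As in \cite{bs}, we use a divisor pulled back from $X$.

\begin{lemma}\label{behrend}
If $(G,s)$ is admissible and $\Hom(\coker s,G)=0$, then
\[
\nu_{\MM(\OO)}(G,s)=(-1)^{\chi(G)}\nu(G).
\]
\end{lemma}

\begin{pf}
By (\ref{serre}), there is $r>0$ such that $G^+=G(r)$ has $H^1(G^+)=0$. The associated points of $G$ and the points of the support of $\coker s$ have only finitely many images in $X$. So a general section $\sigma$ of $\pi^*\OO_X(r)$ vanishes at none of them. Then $\sigma:G\to G^+$ is injective, and its cokernel has finite length $k$ and is supported on a finite set $Z$ near which $s$ is surjective. Put $s^+=\sigma s$.

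Over a neighbourhood of $G^+$, the map $\MM(\OO)\to\MM$ is a vector bundle of rank $\chi(G)+k$. Twisting by a line bundle is an automorphism of $\MM$. Hence
\[
\nu_{\MM(\OO)}(G^+,s^+)=(-1)^{\chi(G)+k}\nu(G).
\]
By (\ref{smooth}), it remains to show that $\MM(\OO)$ at $(G^+,s^+)$ is \'etale locally isomorphic to $\MM(\OO)\times\mathbb A^k$ at $((G,s),0)$.

The hypothesis implies that $(G,s)$ has no non-trivial automorphism. Neither has $(G^+,s^+)$, since an automorphism of it preserves the subsheaf $G$ and is determined by its restriction to $Y\setminus Z$. So $\MM(\OO)$ has \'etale charts at both points, and their complete local rings pro-represent the deformation functors. Pointed schemes of finite type over $\CC$ with isomorphic complete local rings have a common \'etale neighbourhood \cite[corollary 2.6]{art}. It is therefore enough to find bijections
\begin{equation}\label{def}
\Def_{(G^+,s^+)}(\Lambda)\cong\Def_{(G,s)}(\Lambda)\times\mathfrak m^{\oplus k},
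\end{equation}
natural in the Artinian local $\CC$-algebra $(\Lambda,\mathfrak m)$.

Choose an affine open $U\supset Z$ on which $s$ is surjective and $\pi^*\OO_X(r)$ is trivial, so that $\sigma$ becomes a function $f$. Over $U$ the two pairs are $(R,1)$ and $(R,f)$, where $R$ is a quotient ring of $\OO(U)$ in which $f$ is a non-zero-divisor. By Nakayama's lemma, any deformation of the module $R$ over $\Lambda$ is a flat quotient ring $R_\Lambda$ of $\OO(U)\otimes\Lambda$. By flatness, any lift $f_\Lambda\in R_\Lambda$ of $f$ is a non-zero-divisor, and $R_\Lambda/(f_\Lambda)$ is flat over $\Lambda$ and supported on $Z$.

Thus a deformation $(G^+_\Lambda,s_\Lambda)$ of $(G^+,s^+)$ has the form $(R_\Lambda,f_\Lambda)$ over $U$. Let $G_\Lambda\subset G_\Lambda^+$ be the subsheaf which is generated by $s_\Lambda$ over $U$ and equals $G^+_\Lambda$ away from $Z$. Then $(G_\Lambda,s_\Lambda)$ is a deformation of $(G,s)$, isomorphic over $U$ to $(R_\Lambda,1)$. It comes with the ideal $(f_\Lambda)\subset R_\Lambda$, the annihilator of $G_\Lambda^+/G_\Lambda$. Conversely, a deformation of $(G,s)$ and an ideal generated by a lift $f_\Lambda$ of $f$ determine $G^+_\Lambda$: enlarge $R_\Lambda$ to $f_\Lambda^{-1}R_\Lambda$ over $U$. These constructions are natural and mutually inverse.

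Finally, choose $g_1,\dots,g_k\in\OO(U)$ giving a basis of $R/(f)$. They give a $\Lambda$-basis of $R_\Lambda/(f_\Lambda)$, so $(f_\Lambda)$ contains exactly one element $f+\sum a_ig_i$ with $a_i\in\Lambda$. Write this element as $uf_\Lambda$. Reducing modulo $\mathfrak m$ gives $a_i\in\mathfrak m$ and $u\equiv1$, so the element generates the ideal. The ideals in question therefore correspond to the tuples $(a_i)\in\mathfrak m^{\oplus k}$, which proves (\ref{def}).
\end{pf}

\section{$\ell$-stable triples}

In this section and the next, $m$ is fixed. Call a class $\alpha$ \emph{good} if $\Ext^1(N,G)=0$ for every admissible pair $(G,s)$ of class $\leq\alpha$. If $\alpha$ is good, then so is every $\delta\leq\alpha$. By lemma~\ref{bound}, any given class is good once $m$ is large.

The maps $N\to G$ with exceptional image form a linear subspace
\[
\Ve(G)\subset V(G).
\]
Given a pair $(G,s)$ and a subspace $F\subset V(G)$, let $\gen{s,F}\subset G$ denote the image of $\OO_Y\oplus(F\otimes N)\to G$.

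\begin{definition}\label{triple}
An \emph{$\ell$-stable triple} $(G,s,F)$ is an admissible pair $(G,s)$ with an $\ell$-dimensional subspace $F\subset V(G)$ such that
\[
F\cap\Ve(G)=0\qquad\text{and}\qquad\gen{s,F}=G .
\]
For $\alpha$ good, $W_\ell^\alpha$ is the set of isomorphism classes of $\ell$-stable triples of class $\alpha$.
\end{definition}

\begin{lemma}\label{rigid}
Let $(G,s)$ be admissible and let $F\subset V(G)$ be a subspace with $F\cap\Ve(G)=0$. If $g$ is an automorphism of $G$ fixing $s$ and preserving $F$, then $g-1$ maps $V(G)$ into $\Ve(G)$ and vanishes on $\gen{s,F}$. In particular, $\ell$-stable triples have no non-trivial automorphisms.
\end{lemma}

\begin{pf}
The map $g-1$ factors through $\coker s$, so its image is exceptional. It therefore sends $V(G)$ into $\Ve(G)$, and $F$ into $F\cap\Ve(G)=0$.
\end{pf}

\begin{lemma}\label{ends}
Let $\alpha$ be good.
\begin{enumerate}
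\item[(a)] $W_0^\alpha=\Hilb^\alpha$, and $W^\alpha_\ell$ is empty for $\ell>d(\alpha)$.
\item[(b)] If $\ell=d(\alpha)$, then $W_\ell^\alpha=\Hilbp^\alpha$.
\item[(c)] If $\gamma\in\Gamma$, then every admissible pair of class $\leq\gamma$ has $G\in\Pp$. Consequently $\gamma$ is good and $W_1^\gamma$ is empty.
\end{enumerate}
\end{lemma}

\begin{pf}
Part (a) is immediate, since $\dim V(G)=d(\alpha)$.

(b) Here $F=V(G)$. The pair $(\OO_C,1)$ in (\ref{ses}) is admissible of class $\leq\alpha$, so $\Ext^1(N,\OO_C)=0$ and $V(G)\to V(P)$ is onto. By lemma~\ref{bundle}(c), the condition $\gen{s,F}=G$ is automatic. The other condition is $\Ve(G)=0$, and this is equivalent to $G\in\Qp$. Indeed, the image of an element of $\Ve(G)$ lies in $\Pp$ by lemma~\ref{bundle}(a). Conversely, if $G\notin\Qp$, then $G$ has a non-zero subsheaf in $\Pp$, and this receives a non-zero map from $N$ by lemma~\ref{bundle}(c).

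(c) The class of $G$ shows that it is exceptional, and we know that $R^1\pi_*G=0$. So $G\in\Pp$, which gives $\Ext^1(N,G)=0$ and $\Ve(G)=V(G)$.
\end{pf}

\subsection*{Constructibility}

By lemma~\ref{bound}, the admissible pairs of a good class lie in a finite type open substack of $\MM(\OO)$ over which the spaces $V(G)$ form a vector bundle. The sets $W^\alpha_\ell$, and the set $S$ of the next section, lie in the associated Grassmann and flag bundles. They are defined by conditions on the classes and the cohomology of kernels, images and cokernels of tautological maps. Our maps between these sets are built from the same operations.

By generic flatness, these operations yield flat families and commute with base change on the strata of a finite stratification. Chevalley's theorem handles conditions quantified over the vectors of a subspace. So all our sets are constructible, and all our maps are morphisms on the strata of a finite stratification. For any such map $p:S\to B$, the Fubini rule for Euler characteristics \cite[proposition 1]{mac} states that
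\[
\int_Sf=\int_{b\in B}\int_{p^{-1}(b)}f .
\]

For $\gamma\in\Gamma$, let $\Quot^\gamma$ be the projective scheme of quotients $T=N/J$ of class $\gamma$. Each such $T$ is exceptional, and so lies in $\Pp$. For $\alpha$ good and $\gamma\in\Gamma$, we define
\[
w_\ell(\alpha)=\int_{W_\ell^\alpha}\nu(G),\qquad
\kappa(\gamma)=\int_{\Quot^\gamma}\nu(T).
\]

\section{The recursion}

In this section we express $w_{\ell+1}$ in terms of $w_\ell$ and $\kappa$.

\subsection*{The Joyce--Song identities}

We write $\PP(U)$ for the space of lines in a vector space $U$, so that $e(\PP(U))=\dim U$. If $U$ maps linearly to an $\Ext^1$ group, then $\int_{\PP(U)}\nu$ denotes the integral of $\nu$ evaluated on the middle term of the corresponding extension.

\begin{theorem}[{\cite[theorem 5.11]{js}}]\label{JS}
For $E,T\in\CCC$ we have $\nu(E\oplus T)=(-1)^{\chi(E,T)}\nu(E)\nu(T)$, and
\[
\int_{\PP(\Ext^1(T,E))}\nu-\int_{\PP(\Ext^1(E,T))}\nu
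=\big(\ext^1(T,E)-\ext^1(E,T)\big)\,\nu(E\oplus T).
\]
\end{theorem}

The sign is trivial, because Riemann-Roch and Serre duality give
\begin{equation}\label{euler}
0=\chi(E,T)=\hom(E,T)-\ext^1(E,T)+\ext^1(T,E)-\hom(T,E).
\end{equation}

\begin{lemma}\label{JS2}
Let $E,T\in\CCC$, and let $U_1\to\Ext^1(T,E)$ and $U_2\to\Ext^1(E,T)$ be surjections of finite-dimensional vector spaces. Then
\[
\int_{\PP(U_1)}\nu-\int_{\PP(U_2)}\nu=(\dim U_1-\dim U_2)\,\nu(E)\nu(T).
\]
\end{lemma}

\begin{pf}
Let $K_i\subset U_i$ be the kernel. The subspace $\PP(K_i)$ contributes $\dim K_i\cdot\nu(E\oplus T)$. Its complement maps onto the projectivized $\Ext^1$ group with affine spaces as fibres. Now apply theorem~\ref{JS}.
\end{pf}

\subsection*{The double count}

\begin{prop}\label{recursion}
For every good class $\alpha$ and every $\ell\geq0$,
\[
(\ell+1)\,w_{\ell+1}(\alpha)=\sum_{\substack{\delta+\gamma=\alpha\\ \gamma\in\Gamma}}
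\big(d(\delta)-\ell-\chi(\gamma)-\ell\,d(\gamma)\big)\,w_\ell(\delta)\,\kappa(\gamma).
\]
\end{prop}

\begin{pf}
Let $S$ be the set of isomorphism classes of quadruples $(G,s,F,F^+)$, where $(G,s)$ is admissible of class $\alpha$, the subspaces $F\subset F^+\subset V(G)$ have dimensions $\ell$ and $\ell+1$, and
\begin{enumerate}
\item[(i)] $F\cap\Ve(G)=0$,
\item[(ii)] $\gen{s,F^+}=G$,
\item[(iii)] $\im(t)\cap\gen{s,F}\neq0$ for every $t\in F^+\setminus F$.
\end{enumerate}
By (i), the space $F^+\cap\Ve(G)$ has dimension at most one. The sheaf $G/\gen{s,F}$ is a quotient of $\coker s$, hence exceptional. So (iii) is automatic for $t\notin\Ve(G)$.

These quadruples have no non-trivial automorphisms. For suppose $g\neq1$ is one. By lemma~\ref{rigid}, $g-1$ vanishes on $\gen{s,F}$ and maps $F^+$ into $F^+\cap\Ve(G)$. By (ii), it does not kill $F^+$. Hence $F^+\cap\Ve(G)$ is a line $\CC t$, we have $F^+=F\oplus\CC t$, and $g-1$ acts on $\im(t)$ by a non-zero scalar. This contradicts (iii).

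We compute $\int_S\nu(G)$ in two ways, each time as an integral over
\[
B=\coprod_{\delta+\gamma=\alpha}W_\ell^\delta\times\Quot^\gamma .
\]
Only finitely many terms are non-empty, by lemma~\ref{bound}. A point $b\in B$ consists of an $\ell$-stable triple $(E,s,F)$ and a quotient $T$ of $N$. Writing $A=\OO_Y\oplus(F\otimes N)$, we have exact sequences
\[
0\to I\to A\to E\to0,\qquad 0\to J\to N\to T\to0 .
\]
A map $N\to E$ which vanishes on $J$ has exceptional image. So restriction embeds $F$ in $\Hom(J,E)$, and we may define
\[
U_1(b)=\Hom(J,E)/F,\qquad U_2(b)=\Hom(I,T).
\]

\medskip\noindent\emph{First count.}
Given a quadruple in $S$, put $E=\gen{s,F}$ and $T=G/E$. The sheaf $E/\im(s)$ is an exceptional quotient of $F\otimes N$, so it lies in $\Pp$. Hence $(E,s,F)$ is $\ell$-stable. Any $t\in F^+\setminus F$ induces a surjection $N\to T$, and its kernel $J=t^{-1}(E)$ does not depend on $t$. This defines a map $S\to B$. We claim that the fibre over $b$ is $\PP(U_1(b))$.

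A point of the fibre gives $\phi=t|_J\in\Hom(J,E)$. Since $(E,s,F)$ has no automorphisms, the only ambiguity in $\phi$ is the choice of $t$, which may be rescaled and shifted by $F$. For $u\in F$ we have
\begin{equation}\label{meet}
\im(t-u)\cap E=(\phi-u)(J),
\end{equation}
so (iii) says that $\phi\notin F$.

In the other direction, let $\phi\in\Hom(J,E)\setminus F$. Form the pushout
\[
G=(E\oplus N)/\{(\phi(j),-j):j\in J\},
\]
with its natural map $t:N\to G$, and put $F^+=F+\CC t$. The sheaf $G$ is an extension of $T$ by $E$, so $(G,s)$ is admissible. Conditions (i) and (ii) are clear, and (\ref{meet}) gives both $t\notin F$ and (iii). The two constructions are mutually inverse. Therefore
\begin{equation}\label{first}
\int_S\nu(G)=\int_{b\in B}\int_{\PP(U_1(b))}\nu .
\end{equation}

\medskip\noindent\emph{Second count.}
A quadruple with $F^+\cap\Ve(G)=0$ is the same as an $(\ell+1)$-stable triple $(G,s,F^+)$ with an arbitrary hyperplane $F\subset F^+$. This part of $S$ maps to $W^\alpha_{\ell+1}$ with fibres $\PP^\ell$, and so contributes $(\ell+1)w_{\ell+1}(\alpha)$.

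On the rest of $S$, the space $F^+\cap\Ve(G)$ is a line $\CC t$, and $F^+=F\oplus\CC t$. This time put $J=\ker t$, $T=N/J$ and $E=G/\im(t)$. Then $T\in\Pp$ by lemma~\ref{bundle}(a). Since $\im(t)$ is exceptional, a map $N\to G$ has exceptional image exactly when its composition with $G\to E$ does. Hence $F$ embeds in $V(E)$ and meets $\Ve(E)$ trivially. The pair $(E,s)$ is admissible because $\Pp$ is closed under quotients, and $s$ and $F$ generate $E$ by (ii). So $(E,s,F)$ is $\ell$-stable, and we again have a map to $B$. We claim that the fibre over $b$ is $\PP(U_2(b))$.

For a point of the fibre, $s$ and $F$ define a lift $A\to G$ of $A\to E$. It restricts to a map $\psi:I\to\im(t)\cong T$. The only ambiguity is the choice of $t$, which rescales $\psi$. Inside $G$ we have $\im(t)\cap\gen{s,F}=\psi(I)$, so (iii) says that $\psi\neq0$.

In the other direction, let $\psi\in\Hom(I,T)$ be non-zero. The pushout
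\[
G=(T\oplus A)/\{(\psi(i),-i):i\in I\}
\]
is an extension of $E$ by $T$. The map $A\to G$ supplies $s$ and $F$, and we put $F^+=F\oplus\CC t$, where $t$ is the composition $N\to T\to G$. The cokernel of $s$ in $G$ is an extension of its cokernel in $E$ by a quotient of $T$, so $(G,s)$ is admissible. Condition (i) holds because it holds in $E$, condition (ii) is clear, and (iii) holds because $\psi\neq0$. Again the constructions are mutually inverse. Therefore
\begin{equation}\label{second}
\int_S\nu(G)=(\ell+1)\,w_{\ell+1}(\alpha)+\int_{b\in B}\int_{\PP(U_2(b))}\nu .
\end{equation}

\medskip\noindent\emph{Comparison.}
We have $\Ext^1(N,E)=0$ because $\alpha$ is good, and $\Ext^1(A,T)=0$ because $T\in\Pp$. This gives exact sequences
\begin{gather*}
0\to\Hom(T,E)\to\Hom(N,E)\to\Hom(J,E)\to\Ext^1(T,E)\to0,\\
0\to\Hom(E,T)\to\Hom(A,T)\to\Hom(I,T)\to\Ext^1(E,T)\to0,
\end{gather*}
whose connecting maps send $\phi$ and $\psi$ to the classes of their pushouts. The first connecting map kills $F$. So lemma~\ref{JS2} applies to $U_1(b)$ and $U_2(b)$. Now $\hom(N,E)=d(E)$ and $\hom(A,T)=\chi(T)+\ell\,d(T)$, and the outer terms of the two sequences cancel by (\ref{euler}). Thus
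\[
\int_{\PP(U_1(b))}\nu-\int_{\PP(U_2(b))}\nu
=\big(d(E)-\ell-\chi(T)-\ell\,d(T)\big)\,\nu(E)\nu(T).
\]
Integrating over $B$ and comparing (\ref{first}) with (\ref{second}) proves the proposition.
\end{pf}

\section{Equations of generating series and the proof}

\subsection*{Generating series}

Let $\Sigma$ be the set of classes of admissible pairs. Taking direct sums with pairs $(P,0)$ shows that $\Gamma\subset\Sigma$ and $\Sigma+\Gamma\subset\Sigma$. By lemma~\ref{bound}, a class has only finitely many expressions $\delta+\gamma$ with $\delta\in\Sigma$ and $\gamma\in\Gamma$. Hence the formal series with exponents in $\Gamma$ form a ring $\QQ[[\Gamma]]$, and those with exponents in $\Sigma$ form a module $\QQ[[\Sigma]]$ over it. Since $d$ is a positive integer on $\Gamma\setminus\{0\}$, every element of $\QQ[[\Gamma]]$ with constant term $1$ is invertible. The series $\DT_{exc}(Y)=\sum_{\gamma\in\Gamma}\DT^\gamma(Y)q^\gamma$ is such an element, so both sides of theorem~\ref{main} lie in $\QQ[[\Sigma]]$.

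Put
\[
w_\ell=\sum_{\alpha\text{ good}}w_\ell(\alpha)q^\alpha,\qquad
z=\sum_{\gamma\in\Gamma}w_0(\gamma)q^\gamma,\qquad
\kappa=\sum_{\gamma\in\Gamma}\kappa(\gamma)q^\gamma .
\]
The last two have constant term $1$. Define operators $D$ and $D_0$ by
\[
Dq^\alpha=d(\alpha)q^\alpha,\qquad D_0q^\alpha=\chi(\alpha)q^\alpha .
\]
Both obey the Leibniz rule. Write $\equiv$ for equality of the coefficients in all good classes. This relation is preserved by $D$ and by multiplication by $\QQ[[\Gamma]]$. Proposition~\ref{recursion} reads
\begin{equation}\label{series}
(\ell+1)\,w_{\ell+1}\equiv\kappa\,(D-\ell)w_\ell-(D_0\kappa+\ell\,D\kappa)\,w_\ell .
\end{equation}

\begin{lemma}\label{binomial}
Let $u_\ell=\kappa^{-\ell}z^{-1}w_\ell$. For every good class $\alpha$, the coefficients of $q^\alpha$ satisfy
\[
u_\ell(\alpha)=\binom{d(\alpha)}{\ell}u_0(\alpha).
\]
\end{lemma}

\begin{pf}
Apply proposition~\ref{recursion} with $\ell=0$ to the classes in $\Gamma$. By lemma~\ref{ends}(c), the left side vanishes and only classes $\delta\in\Gamma$ contribute on the right. Hence $0=\kappa\,Dz-z\,D_0\kappa$. Using this to eliminate $D_0\kappa$ from (\ref{series}), we find
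\[
(\ell+1)\,u_{\ell+1}\equiv
\kappa^{-\ell}z^{-1}\Big(D-\ell-\frac{Dz}{z}-\ell\,\frac{D\kappa}{\kappa}\Big)w_\ell
=(D-\ell)\,u_\ell .
\]
So $(\ell+1)u_{\ell+1}(\alpha)=(d(\alpha)-\ell)u_\ell(\alpha)$, and the lemma follows by induction on $\ell$.
\end{pf}

\subsection*{The proof of theorem~\ref{main}}

Let $\alpha\in\Sigma$, and choose $m$ so that $\alpha$ is good. Take $\ell=d(\alpha)$, which is non-negative because it is the dimension of some $V(G)$. For non-zero $\gamma\in\Gamma$ we have $d(\alpha-\gamma)<\ell$, so $w_\ell(\alpha-\gamma)=0$ by lemma~\ref{ends}(a). Multiplying $w_\ell$ by $\kappa^{-\ell}z^{-1}$ therefore leaves the coefficient of $q^\alpha$ unchanged. With lemma~\ref{binomial}, this gives
\[
w_\ell(\alpha)=u_\ell(\alpha)=u_0(\alpha).
\]
By lemmas~\ref{ends} and~\ref{behrend},
\[
w_\ell(\alpha)=(-1)^{\chi(\alpha)}\,\TP^\alpha(Y),\qquad
w_0(\delta)=(-1)^{\chi(\delta)}\DT^\delta(Y)
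\]
for every good class $\delta$. The substitution $q^\delta\mapsto(-1)^{\chi(\delta)}q^\delta$ respects products, and $u_0=w_0/z$. So $(-1)^{\chi(\alpha)}u_0(\alpha)$ is the coefficient of $q^\alpha$ in $\DT(Y)/\DT_{exc}(Y)$. This coefficient thus equals $\TP^\alpha(Y)$, and the theorem is proved. \hfill $\blacksquare$

\begin{remark}
The constant function $1$ trivially satisfies the identities of theorem~\ref{JS}. Putting it in place of $\nu$, and omitting lemma~\ref{behrend}, we obtain theorem~\ref{main} for unweighted Euler characteristics with no input from \cite{js}.
\end{remark}

\end{document}
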